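\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\dist}{\mathsf d}
\newcommand{\meas}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[An elementary proof of two-dimension vanishing]{An elementary proof of two-dimension vanishing under positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X.~Zhu proved that the asymptotic cones of a uniformly noncollapsed open $n$-manifold with nonnegative Ricci curvature and uniformly positive scalar curvature have essential dimension at most $n-2$. We give a short proof using only Laplacian and volume comparison, the Dirichlet principle and the integrated Bochner formula. It needs no splitting theorem, gradient estimate or heat kernel, and no noncollapsing assumption. We also recover Zhu's bounds for linear growth harmonic functions and for the first Betti number, again without a volume assumption.
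\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gromov \cite{Gromov} predicted that a complete $n$-manifold with uniformly positive scalar curvature looks at most $(n-2)$-dimensional from far away. When the Ricci curvature is nonnegative, the view from far away is an asymptotic cone, and its size can be measured by its essential dimension. X.~Zhu \cite[Theorem 1.6]{Zhu} confirmed the prediction in this form, assuming a uniform lower bound for the volumes of unit balls. His proof uses the rescaling theorem of Kapovitch--Wilking \cite{KW} and the structure theory of RCD spaces to reduce to a theorem of Wang--Xie--Zhu--Zhu \cite{WXZZ} on noncollapsed limits.

The purpose of this note is to prove Zhu's theorem from textbook facts. The argument allows moving base points and does not use the volume hypothesis.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be an open Riemannian $n$-manifold with $\Ric_g\ge0$ and $\Sc_g\ge K>0$. For any $r_i\to\infty$ and $p_i\in M$, every pointed Gromov--Hausdorff limit of $(M,r_i^{-2}g,p_i)$ has essential dimension at most $n-2$. In particular, this holds for every asymptotic cone of $M$.
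\end{theorem}

The bound is attained by $\R^{n-2}\times\mathbb S^2$. Let $b_1(M)$ be the rank of $H_1(M;\Z)$, and let $h_1(M)$ be the dimension of the space of harmonic functions of at most linear growth, constants included. The next two statements are \cite[Theorem 1.3]{Zhu} and the inequality in \cite[Theorem 1.7]{Zhu}, with the volume hypotheses dropped. We do not revisit the fibration and area statements of the latter theorem.

\begin{theorem}\label{thm:harmonic}
If $M$ is as in Theorem \ref{thm:main}, then $h_1(M)+b_1(M)\le n-1$ and $b_1(M)\le n-3$.
\end{theorem}

\begin{theorem}\label{thm:betti}
There is $c=c(n)>0$ such that every closed Riemannian $n$-manifold with $\Sc_g\ge K>0$, diameter at most $D$ and $\Ric_g\ge-c\min\{K,D^{-2}\}$ has $b_1(M)\le n-2$.
\end{theorem}

It is already known that Theorem \ref{thm:main} holds without noncollapsing. This came out of the solutions of Gromov's volume growth conjecture by Ge \cite{Ge}, Kong--Zhu \cite{KZ} and Antonelli \cite{Antonelli}. Han \cite{Han} derives it from heat kernel entropy estimates. The shortest earlier proof we know is that of Antonelli \cite[Proposition 3.1 and Corollary 3.2]{Antonelli}, who also treats intermediate curvatures and notes the bound $b_1\le n-3$. He takes $n-1$ almost splitting functions from Cheeger--Colding theory, orthonormalizes their differentials where the Gram matrix is controlled, and applies the Weitzenb\"ock formula to the resulting forms and to their wedge product. A closely related computation is \cite[Lemma 4.2]{KZ}. The idea of reaching the last direction of the Ricci tensor through a wedge product belongs to these two papers, and our Lemma \ref{lem:cross} is a version of it. The Bochner formula had been applied to splitting maps in this context in \cite{WXZZ,CM}.

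Our contribution is to remove the theory of almost splitting maps from this argument. In Lemma \ref{lem:cross} the curvature computation becomes one line of linear algebra, and it applies to arbitrary vector fields, with no pointwise bound on them. It is then enough to find harmonic functions whose gradients are nearly orthonormal on average. For this we approximate linear functions by negative powers of distance functions, which are exactly subharmonic. Two integrations by parts (Lemma \ref{lem:pair}) show that if two subharmonic functions nearly cancel, then their gradients nearly cancel and are close to gradients of harmonic functions. This one lemma gives both the regularity and the orthogonality that we need. It is a quantitative form of a step in the Cheeger--Gromoll splitting theorem \cite{CG}. The use of harmonic replacement goes back to Colding \cite{Colding} and Cheeger--Colding \cite{CC96}, but none of their estimates is used.

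Section \ref{sec:prelim} lists the standard facts. Section \ref{sec:splitting} contains the whole analytic argument. The three theorems are deduced in Section \ref{sec:vanishing}.

\section{Preliminaries and notations}\label{sec:prelim}

Manifolds are connected, without boundary and of dimension $n\ge2$. Open means complete and noncompact. The letter $C$ denotes positive constants depending only on $n$. We write $\fint$ for an average and $\dist_q$ for the distance from $q$.

\subsection{Essential dimension}
A sequence of pointed complete $n$-manifolds with $\Ric\ge0$ and normalized volume measures subconverges, in the pointed measured Gromov--Hausdorff sense, to a space $(X,\dist,\meas)$. A point $z\in X$ is \emph{$k$-regular} if
\begin{equation}\label{eq:regular}
\bigl(X,\,t^{-1}\dist,\,\meas(B_t(z))^{-1}\meas,\,z\bigr)\longrightarrow\bigl(\R^k,|\cdot|,\omega_k^{-1}\mathcal L^k,0\bigr)\qquad\text{as }t\to0,
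\end{equation}
where $\omega_k$ is the volume of the unit ball of $\R^k$. The \emph{essential dimension} of $X$ is the unique $k$ such that $\meas$-almost every point is $k$-regular \cite{CC97,CN,BS}. All we use is that a $k$-regular point exists for this $k$.

\subsection{Comparison geometry}
A Lipschitz function $f$ on a ball $B$ is \emph{subharmonic} if $\int\ip{\nabla f}{\nabla\psi}\le0$ for all nonnegative $\psi\in H^1_0(B)$. Let $M$ be complete with $\Ric\ge0$. The Bishop--Gromov inequality gives $\vol B_R(p)\le(R/r)^n\vol B_r(p)$ for $r\le R$. The Laplacian comparison $\Delta\dist_q\le(n-1)/\dist_q$ holds weakly away from $q$, so there
\begin{equation}\label{eq:sub}
\Delta\,\dist_q^{-n}\ge\bigl(n(n+1)-n(n-1)\bigr)\dist_q^{-n-2}\ge0 .
\end{equation}

\subsection{The Bochner formula}
On any Riemannian manifold, a smooth vector field $X$ satisfies $\dv\bigl(\nabla_XX-(\dv X)X\bigr)=\Ric(X,X)+\tr(\nabla X\circ\nabla X)-(\dv X)^2$. If $X$ has compact support, then
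\begin{equation}\label{eq:bochner}
\int\Ric(X,X)=\int\Bigl((\dv X)^2-\tr(\nabla X\circ\nabla X)\Bigr)\le(n+1)\int|\nabla X|^2 .
\end{equation}
For $X=\phi\nabla u$, with $u$ harmonic and $\phi\in C_c^\infty$, the equality reads
\[
\int\phi^2\bigl(|\nabla^2u|^2+\Ric(\nabla u,\nabla u)\bigr)=-2\int\phi\,\nabla^2u(\nabla\phi,\nabla u).
\]
When $\Ric\ge0$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:hess}
\int\phi^2|\nabla^2u|^2\le4\int|\nabla\phi|^2|\nabla u|^2 .
\end{equation}

\section{Splitting and positive scalar curvature}\label{sec:splitting}

The first lemma says that positive scalar curvature prevents $n-1$ slowly varying vector fields from being independent on a large set. The parameter $\eps$ is needed only for Theorem \ref{thm:betti}.

\begin{lemma}\label{lem:cross}
Let $U$ be a Riemannian $n$-manifold, possibly incomplete, with $\Ric\ge-\eps$ and $\Sc\ge K$, where $\eps,K\ge0$. Let $V_1,\dots,V_{n-1}$ be smooth vector fields and let $\phi\in C_c^\infty(U;[0,1])$. Let $E$ be the set where $\phi=1$ and all eigenvalues of the matrix $(\ip{V_a}{V_b})$ lie in $[\frac12,2]$. Then
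\[
K\vol(E)\le C\int_U\Bigl(|\nabla\phi|^2+\eps\phi^2+\phi^2\sum_a|\nabla V_a|^2\Bigr).
\]
\end{lemma}

\begin{proof}
Passing to a double cover, we may assume that $U$ is oriented. Put
\[
X_a=\frac{\phi V_a}{\sqrt{1+|V_a|^2}}\quad(a<n),\qquad \omega=X_1\wedge\dots\wedge X_{n-1},\qquad X_n=*\omega .
\]
All the $X_j$ have length at most $\phi\le1$, and $|\omega|^2\ge6^{1-n}$ on $E$. Moreover $|\nabla X_a|\le|\nabla\phi|+\phi|\nabla V_a|$ for $a<n$, and $|\nabla X_n|\le\sum_{a<n}|\nabla X_a|$. For any unit vector $\xi$,
\[
|\omega|^2=|\xi\wedge\omega|^2+|\iota_\xi\omega|^2\le\ip{X_n}{\xi}^2+\Bigl(\sum_{a<n}|\ip{X_a}{\xi}|\Bigr)^2\le n\sum_{j=1}^n\ip{X_j}{\xi}^2 .
\]
Let $\xi$ run through an orthonormal eigenbasis of $\Ric+\eps g$, and add these inequalities with the eigenvalues as weights. The weights are nonnegative and their sum is at least $K$, so
\[
K|\omega|^2\le n\sum_{j=1}^n\bigl(\Ric(X_j,X_j)+\eps\phi^2\bigr).
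\]
Integrate and apply \eqref{eq:bochner} to each $X_j$.
\end{proof}

The second lemma will supply the vector fields.

\begin{lemma}\label{lem:pair}
Let $M$ be complete with $\Ric\ge0$, write $B_r=B_r(p)$, and assume $B_3\ne M$. Let $f,f'$ be Lipschitz subharmonic functions on $B_3$ whose sum $h$ satisfies $|h|\le\delta$ and $|\nabla h|\le\Lambda$. Then there is a harmonic function $u$ on $B_2$ with
\[
\fint_{B_2}|\nabla u-\nabla f|^2\le\fint_{B_2}|\nabla h|^2\le C\Lambda\delta .
\]
\end{lemma}

\begin{proof}
Let $\chi=\min\{1,3-\dist_p\}$ on $B_3$. Testing the subharmonicity of $h$ with $\chi(h+\delta)\ge0$ gives
\[
\int_{B_2}|\nabla h|^2\le\int_{B_3}\chi|\nabla h|^2\le-\int_{B_3}(h+\delta)\ip{\nabla\chi}{\nabla h}\le2\Lambda\delta\vol B_3 .
\]
The second inequality follows by Bishop--Gromov.

Since $B_3\neq M$, the Dirichlet principle gives a harmonic function $u$ on $B_2$ with $w=u-f\in H^1_0(B_2)$. The weak maximum principle gives $w\ge0$, so $\int\ip{\nabla f'}{\nabla w}\le0$. Also $\int\ip{\nabla u}{\nabla w}=0$. Hence, integrating over $B_2$,
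\[
\int|\nabla w|^2=-\int\ip{\nabla f}{\nabla w}\le-\int\ip{\nabla h}{\nabla w}\le\|\nabla h\|_{L^2}\|\nabla w\|_{L^2},
\]
which is the first inequality.
\end{proof}

Together the two lemmas give the splitting bound of \cite[Theorem 1.1]{WXZZ} without noncollapsing; compare \cite[Corollary 3.2]{Antonelli}.

\begin{theorem}\label{thm:splitting}
Let $(M_i,g_i,p_i)$ be complete $n$-manifolds with $\Ric_{g_i}\ge0$ and $\Sc_{g_i}\ge K>0$. Then they cannot converge in the pointed Gromov--Hausdorff sense to a metric product $(\R^{n-1}\times Y,(0,y))$.
\end{theorem}

\begin{proof}
Suppose they do. We show that $K\le C$. This is a contradiction, because multiplying all the metrics by one small constant keeps the limit a product and makes $K$ as large as we like. We write $B_r=B_r(p_i)$ and mostly suppress the index $i$. The symbol $o(1)$ refers to $i\to\infty$.

Choose $L=L_i\to\infty$ and pointed Gromov--Hausdorff approximations from $B_{2L}$ to the corresponding ball of $\R^{n-1}\times Y$, with errors tending to $0$. Let $x\colon B_{2L}\to\R^{n-1}$ be their Euclidean component. For a unit vector $v\in\R^{n-1}$, pick $q\in M_i$ whose image is $o(1)$-close to $(Lv,y)$. By the Pythagorean theorem in the product, $\dist_q=L-\ip vx+o(1)$ uniformly on $B_3$. Define
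\[
f_v=\frac Ln\Bigl(\frac{L^n}{\dist_q^{\,n}}-1\Bigr).
\]
For large $i$ we have $q\notin B_4$, so $f_v$ is subharmonic on $B_3$ by \eqref{eq:sub}. Uniformly on $B_3$,
\begin{equation}\label{eq:linear}
f_v=\ip vx+o(1),\qquad|\nabla f_v|=(L/\dist_q)^{n+1}=1+o(1)\quad\text{a.e.}
\end{equation}

Let $e_1,\dots,e_{n-1}$ be the standard basis. By \eqref{eq:linear}, $f_{e_a}+f_{-e_a}=o(1)$. Lemma \ref{lem:pair} gives harmonic functions $u_a$ on $B_2$ with
\begin{equation}\label{eq:close}
\fint_{B_2}|\nabla u_a-\nabla f_{e_a}|^2\to0 .
\end{equation}
For $a\ne b$ put $v=-(e_a+e_b)/\sqrt2$. Then $h=(f_{e_a}+f_{e_b})+\sqrt2f_v=o(1)$, so the same lemma gives $\fint_{B_2}|\nabla h|^2\to0$. By \eqref{eq:linear},
\[
2+2\ip{\nabla f_{e_a}}{\nabla f_{e_b}}+o(1)=|\nabla h-\sqrt2\,\nabla f_v|^2=2+O(|\nabla h|)+o(1).
\]
Thus $\ip{\nabla f_{e_a}}{\nabla f_{e_b}}\to0$ in mean. With \eqref{eq:linear} and \eqref{eq:close}, we obtain for all $a,b$
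\begin{equation}\label{eq:gram}
\fint_{B_2}\bigl|\ip{\nabla u_a}{\nabla u_b}-\delta_{ab}\bigr|\to0 .
\end{equation}

Take $\phi\in C_c^\infty(B_2;[0,1])$ with $\phi=1$ on $B_1$ and $|\nabla\phi|\le2$. Apply Lemma \ref{lem:cross} on $B_2$ with $V_a=\nabla u_a$ and $\eps=0$. By \eqref{eq:gram}, Markov's inequality and Bishop--Gromov, $\vol(E)\ge\frac12\vol B_1$ for large $i$. By \eqref{eq:hess} and \eqref{eq:gram}, $\int\phi^2|\nabla^2u_a|^2\le C\vol B_2$. Therefore
\[
K\vol B_1\le C\vol B_2\le C\vol B_1 .\qedhere
\]
\end{proof}

\section{The two-dimension vanishing theorems}\label{sec:vanishing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a limit $(X,\dist)$ has essential dimension $k\ge n-1$, and let $z$ be a $k$-regular point. For each $j$, the space $(X,j\dist,z)$ is a limit of the manifolds $(M,(r_i/j)^{-2}g)$ with suitable base points, and $r_i/j\ge1$ for large $i$. As $j\to\infty$, these spaces converge to $\R^k$. A diagonal sequence gives $s_j\ge1$ and $z_j\in M$ with
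\[
(M,s_j^{-2}g,z_j)\longrightarrow(\R^{n-1}\times\R^{k-n+1},0).
\]
These manifolds have $\Ric\ge0$ and $\Sc\ge s_j^2K\ge K$, contradicting Theorem \ref{thm:splitting}.
\end{proof}

\begin{remark}
If $M$ has nonnegative sectional curvature, its asymptotic cone is an Alexandrov space. Such a space of Hausdorff dimension $k$ has a point with tangent cone $\R^k$ \cite[Chapter 10]{BBI}. The same proof therefore gives \cite[Theorem 1.9]{Zhu}: the Hausdorff dimension of the cone is at most $n-2$.
\end{remark}

In the closed case, Hodge theory supplies the vector fields directly.

\begin{proof}[Proof of Theorem \ref{thm:betti}]
Put $\eps=c\min\{K,D^{-2}\}$ with $c\le1$, and suppose $b_1(M)\ge n-1$. Choose vector fields $V_1,\dots,V_{n-1}$ dual to harmonic one-forms, with $\fint_M\ip{V_a}{V_b}=\delta_{ab}$. Each $\nabla V_a$ is symmetric and trace free, so the equality in \eqref{eq:bochner} gives $\fint_M|\nabla V_a|^2\le\eps$.

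Since $\Ric\ge-D^{-2}$ and the diameter is at most $D$, every smooth function $F$ satisfies the Poincar\'e inequality $\fint_M|F-\fint_MF|\le CD\fint_M|\nabla F|$; see \cite{Buser}. Hence
\[
\fint_M\bigl|\ip{V_a}{V_b}-\delta_{ab}\bigr|\le CD\fint_M\bigl(|V_a||\nabla V_b|+|V_b||\nabla V_a|\bigr)\le CD\sqrt\eps\le C\sqrt c .
\]
Apply Lemma \ref{lem:cross} with $\phi=1$. For small $c$ we have $\vol(E)\ge\frac12\vol M$, so $K\le C\eps\le CcK$. This is false once $c$ is small enough.
\end{proof}

For Theorem \ref{thm:harmonic} we turn the dimension bound into a bound on the order of volume growth. This replaces the equivariant convergence results of Pan--Ye \cite{PY} used in \cite{Zhu}. The theorem of \cite{Ge,KZ,Antonelli} allows $s=n-2$ below, but the weaker statement is enough and follows quickly from Theorem \ref{thm:main}.

\begin{lemma}\label{lem:growth}
Let $M$ be as in Theorem \ref{thm:main} and let $n-2<s<n$. Then $\vol B_r(p)/r^s$ is bounded over all $p\in M$ and $r>0$.
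\end{lemma}

\begin{proof}
Let $S_i$ be the supremum of this ratio over $p\in M$ and $r\le i$. It is finite because $\vol B_r(p)\le\omega_nr^n$. Suppose $S_i\to\infty$, and choose $p_i$ and $r_i\le i$ with $\vol B_{r_i}(p_i)\ge\frac12S_ir_i^s$. Then $r_i\to\infty$, and
\[
\vol B_{tr_i}(p)\le2t^s\vol B_{r_i}(p_i)\qquad\text{for all }p\in M,\ 0<t\le1 .
\]
So a limit $(X,\dist,\meas)$ of $(M,r_i^{-2}g,p_i)$, with the unit balls at $p_i$ normalized to have measure $1$, satisfies $\meas(B_t(z))\le2t^s$ for all $z\in X$ and $t<1$. By Theorem \ref{thm:main}, $X$ has a $k$-regular point $z$ with $k\le n-2$. By \eqref{eq:regular}, $\meas(B_{t/2}(z))/\meas(B_t(z))\to2^{-k}$ as $t\to0$. Thus $\meas(B_{2^{-j}}(z))=2^{-jk+o(j)}$, which is impossible since $k<s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harmonic}]
Fix $p\in M$ and put $V(r)=\vol B_r(p)$. We first use the counting argument of Milnor and Anderson \cite{Anderson}. Let $\hat M$ be the Riemannian cover with deck group $H_1(M;\Z)$, and let $\hat p$ be a lift of $p$. Let $\gamma_1,\dots,\gamma_b$ be independent elements of the deck group, and put $A=1+\sum_j\dist(\hat p,\gamma_j\hat p)$. Lift the part of $B_r(p)$ off the cut locus of $p$ along minimizing geodesics, starting at $\hat p$. The lift has volume $V(r)$. Its translates by $\sum_jm_j\gamma_j$, with integers $0\le m_j\le r$, are disjoint and lie in $B_{Ar}(\hat p)$. Lemma \ref{lem:growth} applies to $\hat M$, so
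\begin{equation}\label{eq:upper}
V(r)\le r^{-b}\vol B_{Ar}(\hat p)\le r^{\,n-2-b+o(1)}\qquad\text{as }r\to\infty .
\end{equation}
An open manifold with $\Ric\ge0$ has at least linear volume growth \cite{Yau}. Hence $b\le n-3$, which proves $b_1(M)\le n-3$.

For the other inequality we recall the argument of Li--Tam \cite{LT}. Let $H$ be an $\ell$-dimensional space of harmonic functions of at most linear growth that vanish at $p$. For $u\in H$, the function $|\nabla u|^2$ is bounded \cite{CY} and subharmonic. By Li's theorem \cite{Li}, the averages over $B_r(p)$ of a bounded subharmonic function on $M$ tend to its supremum as $r\to\infty$. Thus $u\mapsto\sup|\nabla u|^2$ is a positive definite quadratic form on $H$. An orthonormal basis defines a $1$-Lipschitz map $F=(u_1,\dots,u_\ell)\colon M\to\R^\ell$ with $F(p)=0$. For almost every $r$, the divergence theorem gives
\[
(\ell-o(1))V(r)=\int_{B_r(p)}\sum_a|\nabla u_a|^2=\frac12\int_{B_r(p)}\Delta|F|^2\le rV'(r).
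\]
Integrating, $V(r)\ge r^{\ell-o(1)}$. By \eqref{eq:upper}, $\ell+b\le n-2$. Adding the constant functions, we conclude that $h_1(M)+b_1(M)\le n-1$.
\end{proof}

\end{document}
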